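\documentclass[12pt]{article}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qp}{\mathbb{Q}_{>0}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\HX}{H\mathcal{X}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
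\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\QCA}{\mathrm{QCA}}
\newcommand{\Az}{\textsc{Az}}
\newcommand{\Loc}{\textsc{Loc}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{Quantum cellular automata are a local,\\ but not an ordinary, homology theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the coarse homology theory formed by quantum cellular automata. On locally finite metric spaces of weak finite decomposition complexity, in particular on those of finite asymptotic dimension, the QCA group is coarse homology with coefficients in the QCA spectrum. We also show that the first Postnikov invariant of this spectrum is non-trivial. Shifts are classified by first homology, torsion included, up to dimension three, but not in dimension four: the shift of a five-dimensional qudit around the non-contractible loop of $\RP^4$ is stably a finite depth circuit.
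\end{abstract}

\section{Introduction}

A quantum cellular automaton (QCA) on a discrete metric space $X$ is an automorphism of a tensor product of matrix algebras, one for each point of $X$, that enlarges supports by a bounded amount. Modulo stabilization and circuits, these form an abelian group $\QCA(X)$. Building on work of Ji--Yang \cite{JY1}, Ludewig \cite{Lud} proved that $\QCA(X)=Q_0(X)$ for a coarse homology theory $Q$. Its value on a point is the \emph{QCA spectrum} $\bQ$, which satisfies $\pi_{-n}\bQ=\QCA(\Z^n)$. A coarse homology theory is not determined by its value on a point, so this leaves open what $\QCA(X)$ is. In this paper, we identify it for a large class of spaces.

\medskip

For any spectrum $T$ there are coarse homology groups $\HX_*(X,T)$. If $X$ has bounded geometry, they are the colimit of the locally finite $T$-homology groups of the Rips complexes of $X$ (see \S\ref{SecLF} for the definition). Our first result says that QCA are local in this sense.

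\begin{thmA}
Let $X$ be a locally finite metric space of weak finite decomposition complexity. Then there are natural isomorphisms $Q_k(X)\cong\HX_k(X,\bQ)$ for all $k\le0$. In particular,
\[
\QCA(X)\cong \HX_0(X,\bQ).
\]
\end{thmA}

The hypothesis covers all spaces of finite asymptotic dimension, all countable linear groups and all countable elementary amenable groups \cite{GTY}. One consequence is that QCA on fine lattices in a compact manifold $M$ are classified by the generalized homology group $H_0(M,\bQ)$ (Corollary~\ref{CorManifold}). A description of this kind was conjectured by Long--Else \cite{LE}. For Clifford QCA on open cones, the analogous statement is due to Yang \cite{Yang1}.

\medskip

The simplest QCA are the shifts along $1$-cycles, which define a homomorphism
\[
\sh:\HX_1(X,\Qp)\longrightarrow\QCA(X).
\]
Freedman--Hastings \cite{FH} showed that on surfaces every QCA is equivalent to a shift, and that first homology, including its torsion, gives the full classification. Their index in higher dimensions does not detect torsion. Our second result determines the dimensions in which these statements persist. We write $W:=\QCA(\Z^3)$.

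\begin{thmB}
Let $X$ be a locally finite metric space of asymptotic dimension $d$.
\begin{enumerate}[(1)]
\item If $d\le2$, then $\sh$ is an isomorphism.
\item If $d\le3$, then there is an exact sequence
\[
0\longrightarrow\HX_1(X,\Qp)\xrightarrow{~\sh~}\QCA(X)\longrightarrow\HX_3(X,W)\longrightarrow0.
\]
\item The first Postnikov invariant of $\bQ$ is $\beta\circ\Sq^2\circ\iota$, where $\beta$ is the Bockstein and $\iota:W\to\Qp/\Qp^2$ is a homomorphism whose image contains every prime $p\equiv1\bmod4$. If $d\le4$, then the kernel of $\sh$ is the image of the induced map $\HX_4(X,W)\to\HX_1(X,\Qp)$.
\item For each prime $p\equiv1\bmod4$, the shift of a $p$-dimensional qudit around the non-contractible loop of $\RP^4$ is stably a circuit, with depth and gate size (in lattice units) independent of the lattice spacing. Its homology class is non-zero.
\end{enumerate}
\end{thmB}

Thus (1) fails for $X=\Z^3$, and injectivity in (2) fails for $d=4$. Moreover, $\bQ$ is not a sum of Eilenberg--MacLane spectra. By contrast, Ji--Yang \cite{JY2} proved that the infinite loop space of QCA on $\Z^n$ is a product of Eilenberg--MacLane spaces for $n\le2$. The non-vanishing of $W$ is due to Yang \cite{Yang2}, who showed that $W$ is not finitely generated, and to Kwan--Long--Haah \cite{KLH}. Part (3) gives another proof that $W$ is not finitely generated; we do not use these two papers.

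\medskip

For Theorem~A, we copy a class to infinitely many copies of $X$ and decompose the $r$-th copy at scale $r$. This strategy comes from work on assembly maps by Ramras--Tessera--Yu \cite{RTY} and Bunke--Engel--Kasprowski--Winges \cite{BEKW}; see also \cite{Bunke}. The general theorem of \cite{BEKW} has an additivity hypothesis, while we can establish additivity of $Q$ only in non-positive degrees. We therefore use a simplicial assembly map, for which the argument needs no such hypothesis. The circuit in Theorem~B comes from Poincar\'e duality. Using standard tools of algebraic surgery, we represent the Whitehead torsion of duality on a four-manifold both by a symmetric matrix and by a shift.

We do not compute the groups $\QCA(\Z^n)$ for $n\ge3$, and we do not know whether Theorem~A holds for expanders. Remark~\ref{RemNecessary} explains why some hypothesis on $X$ should be needed.

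\tableofcontents

\section{Assembly for QCA}

In this section, we compare $Q$ with a theory built from its values on discrete spaces and prove Theorem~A.

\subsection{Preliminaries on the theory $Q$}

By a \emph{space} we mean a metric space in which infinite distances are allowed and balls of finite radius are finite. We view it as a bornological coarse space \cite{BE} whose bounded sets are the finite ones. Coarse maps between spaces are thus finite-to-one. The summands of a disjoint union $\bigsqcup$ are always at infinite distance from each other, and a \emph{set} is a disjoint union of points.

We write $Y^{+R}$ for the $R$-neighborhood of a subset $Y$. We write $X_{\langle R\rangle}$ for $X$ with the graph metric in which points at distance $\le R$ are adjacent. A \emph{big family} is a collection of subsets closed under subsets, finite unions and neighborhoods. A functor is evaluated on it by taking the colimit over its members.

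Let $\Loc(X)$ be the symmetric monoidal groupoid of local matrix nets $\bigotimes_xM_{q(x)}(\mathbb C)$ and $*$-isomorphisms of bounded spread. An isomorphism of spread zero is called \emph{local}. The groupoid $\Az(X)\supseteq\Loc(X)$ of Azumaya nets consists of the tensor factors of local matrix nets. We use the following result.

\begin{theorem}[{\cite[\S3]{Lud}}]\label{ThmLud}
The functor $Q(X)=\colim_n\Omega^{n+1}K(\Az(X\otimes\R^n))$, with structure maps induced by covering $\R$ by two half-lines, has the following properties.
\begin{enumerate}[(1)]
\item It inverts coarse equivalences and vanishes on flasque spaces.
\item For big families $\cY,\cZ$ with elementwise intersection $\cY\Cap\cZ$ and union $\cY\Cup\cZ$, the spectrum $Q(\cY\Cup\cZ)$ is the pushout of $Q(\cY)\leftarrow Q(\cY\Cap\cZ)\to Q(\cZ)$.
\item $Q(X)\simeq\colim_RQ(X_{\langle R\rangle})$.
\item $Q_0(X)\cong K_1(\Loc(X))\cong\QCA(X)$ and $Q_{-1}(X)\cong K_0(\Az(X))$.
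\end{enumerate}
\end{theorem}

By (1) and (2), $Q_{-n}(X)\cong\QCA(X\otimes\R^n)$. By (4), a QCA is trivial if and only if it is stably a product of commutators. If $X$ has bounded geometry, this is also equivalent to being stably a finite depth circuit \cite[\S2.6]{Lud}. The first coefficient groups are
\begin{equation}\label{Coefficients}
\pi_0\bQ=0,\qquad\pi_{-1}\bQ=\Qp,\qquad\pi_{-2}\bQ=0,\qquad\pi_{-3}\bQ=W.
\end{equation}
The second is the GNVW index \cite{GNVW}. The third is the theorem of Freedman--Hastings \cite{FH}, in the form recorded after \cite[Thm.~E]{JY2}.

\subsection{The assembly map}

For a space $X$, let $X_R^j$ be the \emph{set} of tuples $(x_0,\dots,x_j)$ of diameter at most $R$. These form a simplicial set whose structure maps are finite-to-one. Let $\tilde X_R^j$ be the same set with the maximum metric. All structure maps of $\tilde X_R^\bullet$ are coarse equivalences, so the realization $|Q(\tilde X_R^\bullet)|$ is equivalent to $Q(X)$.

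\begin{definition}[assembly]
The \emph{assembly map} is the natural transformation
\[
\mu:A(X):=\colim_R|Q(X_R^\bullet)|\longrightarrow\colim_R|Q(\tilde X_R^\bullet)|\simeq Q(X).
\]
\end{definition}

If $X$ is a set, then $X_R^\bullet$ is constant and $\mu$ is an equivalence. We will repeatedly use the skeleton spectral sequence of a simplicial spectrum. It converges strongly, since the skeleton filtration is exhaustive and starts in degree zero.

\begin{definition}[admissibility]
A functor $F$ from spaces to spectra is \emph{admissible} if it vanishes on $\emptyset$, inverts coarse equivalences, satisfies (2) and (3) of Thm.~\ref{ThmLud}, and admits a natural map
\[
\Delta:F(X)\longrightarrow F\Bigl(\bigsqcup_{r\in\N}X\Bigr)
\]
whose composite with each projection to $F(X)$ is an equivalence. The projections exist because $F(Y\sqcup Y')\simeq F(Y)\oplus F(Y')$ by (2).
\end{definition}

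\begin{lemma}\label{LemAdmissible}
The functors $Q$, $A$ and $\cofib(\mu)$ are admissible.
\end{lemma}

\begin{proof}
Placing a copy of a net on each summand gives a symmetric monoidal functor $\Az(X)\to\Az(\bigsqcup_\N X)$, natural in the bornological coarse space $X$. By naturality it commutes with the structure maps defining $Q$. This gives $\Delta$ for $Q$, and its composite with each projection is the identity.

Since $(\bigsqcup_\N X)_R^j=\bigsqcup_\N X_R^j$, and likewise for $\tilde X^j_R$, we obtain $\Delta$ for $A$, compatibly with $\mu$. Property (3) for $A$ holds by cofinality. Close maps $f,g$ are simplicially homotopic after enlarging $R$, through the finite-to-one maps
\[
(x_0,\dots,x_j)\longmapsto(fx_0,\dots,fx_i,gx_i,\dots,gx_j).
\]
Hence a coarse equivalence induces an isomorphism on $E^2$-pages, and so an equivalence on $A$.

For (2), fix $R$ and $j$, and let $\pi:X_R^j\to X$ be the first projection. Then $Y_R^j\subseteq\pi^{-1}(Y)\subseteq(Y^{+R})_R^j$, so in the colimit over a big family we may replace $Y_R^j$ by $\pi^{-1}(Y)$. Now $\pi^{-1}$ preserves unions and intersections, and any two subsets of a set give a pushout square for $Q$. Thus the square for $A$ is a colimit of pushout squares. Finally, all properties pass to the cofiber.
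\end{proof}

\subsection{Finite decomposition complexity}

\begin{definition}[weak finite decomposition complexity \cite{GTY}]
A family $\cX$ of metric spaces is \emph{weakly decomposable} over a class $\mathfrak C$ of families if there is an $n$ with the following property. For every $r$ there is a family $\cY_r\in\mathfrak C$ such that each member of $\cX$ is a union of $n+1$ subsets, each of which is a union of members of $\cY_r$ at mutual distance $>r$.

A space $X$ has \emph{weak finite decomposition complexity} if $\{X\}$ lies in the smallest class that contains the uniformly bounded families and is closed under weak decomposition.
\end{definition}

A space has finite asymptotic dimension precisely if one decomposition step suffices, and its asymptotic dimension is then the least possible $n$.

\begin{proposition}\label{PropFDC}
An admissible functor $F$ that vanishes on sets vanishes on all spaces of weak finite decomposition complexity.
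\end{proposition}

\begin{proof}
Let $\mathfrak C$ be the class of families $\cX$ such that $F(\bigsqcup_bY_b)=0$ for every collection $(Y_b)$ of locally finite subspaces of members of $\cX$, repetitions allowed. If $\cX$ is uniformly bounded, then $\bigsqcup_bY_b$ is coarsely equivalent to a set, so $\cX\in\mathfrak C$. It remains to show that $\mathfrak C$ is closed under weak decomposition.

Let $\cX$ be weakly decomposable over $\mathfrak C$ and let $Y=\bigsqcup_bY_b$ be as above. Intersecting the decompositions with the $Y_b$ gives, for each $r\in\N$, a cover
\[
Y=\bigcup_{c=0}^n\bigcup_aY^r_{c,a}
\]
by subspaces of members of some $\cY_r\in\mathfrak C$, where $d(Y^r_{c,a},Y^r_{c,a'})>r$ for $a\ne a'$. For $\emptyset\neq J\subseteq\{0,\dots,n\}$ and $R\in\N$, put
\[
Z^r_{J,R}:=\bigcap_{c\in J}\bigcup_a(Y^r_{c,a})^{+R}\subseteq Y,\qquad
\tilde Z^r_{J,R}:=\bigsqcup_{(a_c)_{c\in J}}\ \bigcap_{c\in J}(Y^r_{c,a_c})^{+R}.
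\]
There are coarse maps $\tilde Z^r_{J,R}\to Z^r_{J,R}$, natural in $J$ and $R$. Fix $c\in J$ and move each point of $\tilde Z^r_{J,R}$ to a nearest point of the corresponding piece $Y^r_{c,a_c}$. This is a coarse equivalence onto a disjoint union of subspaces of members of $\cY_r$. Hence
\begin{equation}\label{PiecesVanish}
F(\tilde Z^r_{J,R})=0.
\end{equation}

For a sequence $Z=(Z^r)_{r\in\N}$ of spaces, define
\[
\bar F(Z):=\colim_mF\Bigl(\bigsqcup_{r\ge m}Z^r\Bigr),\qquad
\hat F(Z):=\colim_m\prod_{r\ge m}F(Z^r),
\]
where the colimits are taken along the projections. There is a natural map $\bar F\to\hat F$. If $r>2R+s$, then $\tilde Z^r_{J,R}\to Z^r_{J,R}$ is a bijection under which pairs of points at distance $\le s$ correspond. By property (3), it follows that $\bar F(\tilde Z_{J,R})\simeq\bar F(Z_{J,R})$.

Now apply property (2) repeatedly to the $n+1$ big families in $\bigsqcup_{r\ge m}Y$ generated by the subsets $\bigsqcup_{r\geq m}Z^r_{\{c\},0}$. Writing $Y$ also for the constant sequence, we get
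\[
\colim_{J,R}\bar F(\tilde Z_{J,R})\simeq\colim_{J,R}\bar F(Z_{J,R})\simeq\bar F(Y),
\]
where the sets $J$ are ordered by reverse inclusion. So $\bar F(Y)\to\hat F(Y)$ factors through $\colim_{J,R}\hat F(\tilde Z_{J,R})$, which vanishes by \eqref{PiecesVanish}. On the other hand, the composite
\[
F(Y)\xrightarrow{~\Delta~}\bar F(Y)\longrightarrow\hat F(Y)
\]
is injective on homotopy groups, because every component of $\Delta$ is an equivalence. Therefore $F(Y)=0$.
\end{proof}

Applying this to $F=\cofib(\mu)$, we obtain the following.

\begin{theorem}\label{ThmAssembly}
If $X$ has weak finite decomposition complexity, then $\mu:A(X)\to Q(X)$ is an equivalence of spectra.
\end{theorem}

\subsection{Locally finite homology}\label{SecLF}

To identify $A(X)$, we need the values of $Q$ on infinite sets. The difficulty is that neither the spreads nor the depths in an infinite family of circuits need be bounded.

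\begin{lemma}\label{LemAdditive}
For every set $S$ and every $n\ge0$, the projections induce an isomorphism $Q_{-n}(S)\cong\prod_SQ_{-n}(*)$.
\end{lemma}

\begin{proof}
We use $Q_{-n}(S)\cong\QCA(S\otimes\R^n)$. A QCA on $S\otimes\R^n$ is a family $(\alpha_s)$ of QCA on $\R^n$ with a common bound on their spreads. For any function $\lambda:S\to(0,1]$, the rescaling $(s,x)\mapsto(s,\lambda_sx)$ is a coarse map. It preserves the coordinate half-spaces and fixes $S\times\{0\}$ pointwise. By naturality of the Mayer--Vietoris isomorphisms, it acts as the identity on $\QCA(S\otimes\R^n)$.

In particular, every class in $\QCA(\R^n)$ has a representative of spread $\le1$. This proves surjectivity.

For injectivity, suppose that each $\alpha_s$ is trivial. After stabilization, $\alpha_s=\theta_1\cdots\theta_m$ with commutators $\theta_j=[u_j,v_j]$ of automorphisms of a net $\sA$. All these data depend on $s$. On $\sA^{\otimes m}$, let
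\[
u=\bigotimes_ju_j,\qquad v=\bigotimes_jv_j,\qquad g=\bigotimes_jg_j,
\]
where $g_1=\id$ and $g_j=\theta_j\cdots\theta_m$ for $j\ge2$. Let $c$ be the cyclic permutation with $cgc^{-1}=g_2\otimes\dots\otimes g_m\otimes g_1$. Comparing tensor factors gives
\begin{equation}\label{Word}
\alpha_s\otimes\id\otimes\dots\otimes\id=g^{-1}\,[u,v]\,c\,g\,c^{-1}.
\end{equation}
Choose $\lambda_s$ so small that $u,v,g,c$ have spread $\le1$ after rescaling. As $s$ varies, they then define four automorphisms of a net on $S\otimes\R^n$. By \eqref{Word}, the rescaled family $(\alpha_s)$ is trivial in the abelian group $\QCA(S\otimes\R^n)$. Hence so is the original family.
\end{proof}

For a functor $G$ from sets and finite-to-one maps to spectra, put
\[
G^\lf(S):=\lim_{B\subseteq S\text{ finite}}\cofib\bigl(G(S\setminus B)\to G(S)\bigr).
\]
This is again such a functor, and there is a natural map $G\to G^\lf$. If $T$ is a spectrum and $G(S)=T\wedge S_+$, we write $T^\lf(S)\simeq\prod_ST$ for the result. The natural map $\bQ\wedge S_+\to Q(S)$ induces an equivalence $\bQ^\lf\simeq Q^\lf$, since both cofibers at $B$ are $\bigoplus_B\bQ$. We thus have a natural map $Q(S)\to\bQ^\lf(S)$.

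\begin{definition}[coarse homology with coefficients]
For a space $X$ and a spectrum $T$, we set
\[
\HX(X,T):=\colim_R|T^\lf(X_R^\bullet)|,\qquad\HX_k(X,T):=\pi_k\HX(X,T).
\]
\end{definition}

If $T$ is the Eilenberg--MacLane spectrum $HB$ of an abelian group $B$, this is ordinary coarse homology $\HX_*(X,B)$, computed by the chain groups $C_j(X,B)=\colim_R\prod_{X_R^j}B$. In general, $\HX(X,T)$ is exact in $T$, and there is a spectral sequence
\begin{equation}\label{AHSS}
E^2_{j,q}=\HX_j(X,\pi_qT)\Longrightarrow\HX_{j+q}(X,T).
\end{equation}

\begin{proof}[Proof of Theorem~A]
By Lemma~\ref{LemAdditive}, the fiber of $Q(S)\to(\tau_{\le0}\bQ)^\lf(S)$ has homotopy only in degrees $\ge1$. The same holds for the fiber of $\bQ^\lf(S)\to(\tau_{\le0}\bQ)^\lf(S)$. This property is preserved by colimits. Hence both maps
\begin{equation}\label{Truncate}
A(X)\longrightarrow\HX(X,\bQ)\longrightarrow\HX(X,\tau_{\le0}\bQ)
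\end{equation}
are isomorphisms on $\pi_k$ for $k\le0$. Now apply Thm.~\ref{ThmAssembly}.
\end{proof}

\begin{remark}\label{RemNecessary}
Let $X=\bigsqcup_n\Z^n$, with the $\ell^\infty$-metric on each summand. By rescaling, $\QCA(X)$ surjects onto $\prod_n\QCA(\Z^n)$. A class in $\pi_0A(X)$ comes from a $j$-skeleton for some $j$. Its components with $n>j$ vanish, because the ordinary coarse homology of $\Z^n$ is concentrated in degree $n$. So the conclusion of Theorem~A fails for $X$ if there are non-trivial QCA in infinitely many dimensions, which is expected but not known.
\end{remark}

\subsection{QCA on compact manifolds}

Let $M\subset\R^\ell$ be a compact connected polyhedron or a closed connected smooth submanifold. For $i\ge1$, let $X_i\subset M$ be a maximal $1/i$-separated subset, with metric $i\cdot|x-y|$, and put $X_M:=\bigsqcup_iX_i$. This space has bounded geometry. Its asymptotic dimension is at most $\dim M$, because $M$ has Nagata dimension $\dim M$ \cite{LS}.

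An element of $\QCA(X_M)$ is a sequence of QCA on finer and finer lattices in $M$, of bounded spread in lattice units. It is trivial if and only if its terms are stably circuits of uniformly bounded depth and gate size.

\begin{lemma}\label{LemRips}
If $\pi_kT=0$, then $\HX_k(X_M,T)\cong\prod_iH_k(M,T)\big/\bigoplus_iH_k(M,T)$.
\end{lemma}

\begin{proof}
Order the points of $X_M$. The non-decreasing tuples in $(X_M)_R^\bullet$ form the Rips complex $\bigsqcup_iP_R(X_i)$. The standard homotopy equivalence between ordered and oriented chains is carried by simplices, so it extends to locally finite chains. By the skeleton spectral sequence, we may therefore use the Rips complex to compute $\HX(X_M,T)$. It is finite-dimensional by bounded geometry, so the realization is a finite colimit and commutes with products. Thus
\[
\HX_k(X_M,T)\cong\colim_R\prod_iH_k(P_R(X_i),T).
\]

Choose a Lipschitz retraction onto $M$ from a neighborhood in $\R^\ell$. For $i$ large in terms of $R$, affine extension followed by this retraction defines $a:P_R(X_i)\to M$, compatibly in $R$. For $R\geq4$, a partition of unity subordinate to the balls of radius $2/i$ about the points of $X_i$ defines $b:M\to P_R(X_i)$.

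The map $ab$ is within $O(1/i)$ of the identity, so it is homotopic to the identity for large $i$. The map $ba$ is linearly homotopic to the inclusion into $P_{R'}(X_i)$, where $R'$ depends on $R$ but not on $i$. For the finitely many remaining $i$, the complex $P_{R'}(X_i)$ is a simplex once $R'$ is large, and its $H_k$ is $\pi_kT=0$. So the maps $a$ induce the asserted isomorphism.
\end{proof}

\begin{corollary}\label{CorManifold}
We have $\QCA(X_M)\cong\prod_iH_0(M,\bQ)\big/\bigoplus_iH_0(M,\bQ)$.
\end{corollary}

\section{Shifts and the first Postnikov invariant}

In this section, we compare the QCA group with first homology and prove Theorem~B.

\subsection{The shift homomorphism}

Let $L(X):=K(\Loc(X))$, and let $X_\delta$ be the underlying set of the space $X$. For a set $S$ we have $\pi_0L(S)=\prod_S\Qp$ and $\pi_1L(S)=0$. Hence $\QCA(X)=\pi_1L(X)$ is a subgroup of
\[
\QCA^{\mathrm{rel}}(X):=\pi_1\cofib\bigl(L(X_\delta)\to L(X)\bigr).
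\]
The groupoids $\Loc(X_\delta)$ and $\Loc(X)$ have the same objects. So every isomorphism $\varphi$ in $\Loc(X)$ has a class $\langle\varphi\rangle\in\QCA^{\mathrm{rel}}(X)$. This class is additive under composition and tensor product, and it vanishes if $\varphi$ is local.

A function $q:X_R^1\to\N_{\geq1}$ determines the net $\bigotimes M_{q(x,y)}(\mathbb C)$ on the set $X_R^1$. Its two pushforwards to $X$ have the same global algebra. The identity of this algebra is an isomorphism in $\Loc(X)$ which moves a $q(x,y)$-dimensional qudit from $x$ to $y$. Taking its class defines a homomorphism
\[
\sh:C_1(X,\Qp)\longrightarrow\QCA^{\mathrm{rel}}(X).
\]
It vanishes on boundaries, since moving from $x$ to $y$ and then to $z$ is the same as moving from $x$ to $z$. It sends cycles into $\QCA(X)$. This gives the map $\sh$ of the introduction.

\begin{lemma}\label{LemEdge}
Under Theorem~A and \eqref{Truncate}, the map $\sh:\HX_1(X,\Qp)\to\QCA(X)$ is induced, up to sign, by $\Sigma^{-1}H\Qp\to\tau_{\le0}\bQ$.
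\end{lemma}

\begin{proof}
The functor $L$ inverts coarse equivalences \cite[\S2.3]{Lud}, so it has an assembly map as well. By the skeleton spectral sequence, $\pi_1$ of its source is $\HX_1(X,\Qp)$, and $\pi_1$ relative to the zero-skeleton $L(X_\delta)$ is $C_1/\partial C_2$.

A net $\sA$ on $X_R^1$ gives a path from $d_1\sA$ to $d_0\sA$ in the realization. On $\tilde X_R^1$, the identity of the global algebra is an isomorphism from $\sA$ to the degenerate object $s_0d_1\sA$. So assembly sends this path to the isomorphism used to define $\sh$. The claim now follows by naturality from the transformation $\Omega L\to Q$, which on sets is an isomorphism on $\pi_{-1}$ and $\pi_0$ by Lemma~\ref{LemAdditive}.
\end{proof}

\subsection{QCA in low dimensions}\label{SecLow}

By \eqref{Coefficients}, there is a fiber sequence $\Sigma^{-1}H\Qp\to\tau_{\le0}\bQ\to\tau_{\le-3}\bQ$. The first Postnikov invariant is the composite
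\[
\kappa:\Sigma^{-3}HW\longrightarrow\tau_{\le-3}\bQ\longrightarrow H\Qp .
\]
We recall the classical description of such maps. The spectrum $HW$ has integral homology $W/2$ in degree two and a torsion group in degree three. Since $\Qp$ is free abelian,
\[
[HW,\Sigma^3H\Qp]\cong\mathrm{Ext}(W/2,\Qp)\cong\mathrm{Hom}(W,\Qp/\Qp^2),
\]
where a homomorphism $\iota$ corresponds to $\beta\circ\Sq^2\circ\iota$. We define $\iota$ by
\begin{equation}\label{DefIota}
\kappa=\beta\circ\Sq^2\circ\iota.
\end{equation}
In particular, $2\kappa=0$.

\begin{proof}[Proof of Theorem~B, except for (4) and the image of $\iota$]
Theorem~A and Lemma~\ref{LemEdge} give an exact sequence
\begin{multline*}
\HX_1(X,\tau_{\le-3}\bQ)\longrightarrow\HX_1(X,\Qp)\xrightarrow{~\sh~}\QCA(X)\\
\longrightarrow\HX_0(X,\tau_{\le-3}\bQ)\longrightarrow\HX_0(X,\Qp).
\end{multline*}
Ordinary coarse homology of $X$ vanishes above degree $d$. Indeed, $X$ has a uniformly bounded cover of multiplicity $\le d+1$ in which every $R$-ball lies in some member. For $R'$ large, $X_R^\bullet\to X_{R'}^\bullet$ factors up to closeness through the nerve of this cover, which has dimension $\le d$.

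We now use \eqref{AHSS}. For $d\le2$, both groups with coefficients in $\tau_{\le-3}\bQ$ vanish, which proves (1). For $d\le4$, the first is $\HX_4(X,W)$ and the first map is induced by $\kappa$. This gives the kernel in (3).

For $d\le3$, the first group vanishes, the fourth is $\HX_3(X,W)$, and the last map is induced by $\kappa$. So the last map has image killed by $2$. But $\HX_0(X,\Qp)$ is torsion-free: it is the colimit over $R$ of the products of one copy of $\Qp$ for each finite component of the graph $X_{\langle R\rangle}$. Hence the last map is zero, which proves (2).
\end{proof}

\subsection{Linear automata and Whitehead torsion}

Fix a prime $p\ge5$. Let $\cV(X)$ be the additive category whose objects are families $V=(V_x)_{x\in X}$ of finite-dimensional $\F_p$-vector spaces, and whose morphisms are matrices $(f_{xy})$ supported within bounded distance of the diagonal. A morphism supported on the diagonal is called \emph{local}. Duals are formed pointwise, and $f^{\mathsf T}$ denotes the transpose.

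Let $\omega$ be the standard symplectic form on $\bigoplus_x(V_x\oplus V_x^*)$ and let $\zeta=e^{2\pi i/p}$. The Weyl operators, with relations
\[
U(v)\,U(v')=\zeta^{\omega(v,v')/2}\,U(v+v'),
\]
span the local matrix net with $q(x)=p^{\dim V_x}$. A symplectic isomorphism $g$ in $\cV(X)$ induces the isomorphism of nets $\hat g:U(v)\mapsto U(gv)$, compatibly with composition and direct sums. For an isomorphism $f$ in $\cV(X)$, we put
\[
t(f):=\bigl\langle\bigl(f\oplus(f^{\mathsf T})^{-1}\bigr)^{\wedge}\bigr\rangle\in\QCA^{\mathrm{rel}}(X).
\]
This is additive under composition and direct sums. It vanishes on local isomorphisms. It also vanishes on unipotent block triangular matrices, since these are stably products of commutators.

\begin{lemma}\label{LemSymmetric}
If $s:V\to V^*$ is an isomorphism in $\cV(X)$ with $s^{\mathsf T}=s$, then $t(s)=0$.
\end{lemma}

\begin{proof}
Identify $V^*$ with $V$ by choosing a basis of each $V_x$. Then
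\[
\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix}
=\begin{pmatrix}1&s\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-s^{-1}&1\end{pmatrix}
\begin{pmatrix}1&s\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
and all four factors are symplectic because $s$ is symmetric. The last one is local. Each of the others satisfies $g^p=1$, and is conjugate to $g^4$ by $\mathrm{diag}(2,1/2)^{\pm1}$. So the class of $\hat g$ in the abelian group $\QCA(X)$ is killed by both $p$ and $3$, and hence vanishes.
\end{proof}

Concretely, the three triangular factors are products of commuting phase gates, and the last factor is an on-site Fourier transform.

We now apply the theory of Whitehead torsion in additive categories \cite{Ran}. Its sign terms vanish here, since they are local. If $(D,d)$ is a bounded complex in $\cV(X)$ with a contraction $h$, then $d+h:D_{\mathrm{odd}}\to D_{\mathrm{even}}$ is an isomorphism, and $t(d+h)$ does not depend on $h$. For a chain equivalence $f$, let $\tor(f)$ be this element for the cone of $f$. We use the following standard properties.
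\begin{enumerate}[(1)]
\item $\tor$ is homotopy invariant and additive under composition.
\item If $f$ is an isomorphism of complexes, then $\tor(f)=\pm\sum_j(-1)^jt(f_j)$.
\item Suppose that a chain map $f$ preserves finite filtrations which split locally in each degree. If its graded pieces are chain equivalences, then so is $f$, and $\tor(f)$ is the sum of their torsions.
\end{enumerate}
In particular, $\tor(f)=0$ in (3) if each graded piece is a direct sum of equivalences between complexes concentrated at single points of $X$.

\subsection{A shift that is a circuit}

From now on let $p\equiv1\bmod4$ and $X:=X_{\RP^4}$. By Lemma~\ref{LemRips},
\[
\HX_1(X,\Z)\cong\prod_i\Z/2\Big/\bigoplus_i\Z/2.
\]
Let $\gamma$ be the class of the sequence $(1,1,\dots)$. It is represented by closed lattice paths following the non-contractible loop. The class $p\otimes\gamma\in\HX_1(X,\Qp)$ is non-zero, as the $p$-adic valuation maps it to $\gamma$. Part (4) of Theorem~B is therefore the following statement.

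\begin{theorem}\label{ThmRP4}
We have $\sh(p\otimes\gamma)=0$ in $\QCA(X)$.
\end{theorem}

We use an auxiliary four-manifold. Let $\lambda$ be the M\"obius line bundle over $S^1$ and let $N:=\mathbb P(\lambda\oplus\R^3)$. Write $e$ for the pullback of $w_1(\lambda)$, and $u$ for $w_1$ of the tautological line bundle. Then
\[
H^*(N,\F_2)=\F_2[e,u]/(e^2,\,u^4+eu^3),\qquad w(N)=(1+u+e)(1+u)^3.
\]
Hence $w_1(N)=e$ and $w_3(N)=eu^2$, so that
\begin{equation}\label{Number}
\langle w_3(N)\,u,[N]\rangle=1.
\end{equation}
As $\dim N=4$, the class $u$ is pulled back from the generator of $H^1(\RP^4,\F_2)$ by a smooth map $f:N\to\RP^4$. Let $\cM$ be the rank one local system of $\F_p$-vector spaces pulled back from $S^1$ with monodromy $\sqrt{-1}\in\F_p$. Since $w_1(N)=e$, the square $\cM^{\otimes2}$ is the orientation system. This is where we use $p\equiv1\bmod4$.

For each $i$, choose a smooth triangulation of $N$ of mesh $\le1/i$. To a simplex $\sigma$ with barycenter $\hat\sigma$, assign a point $x(\sigma)\in X_i$ nearest to $f(\hat\sigma)$. If $\sigma$ and $\rho$ meet, then the distance between $x(\sigma)$ and $x(\rho)$ is bounded independently of $i$. We perform all constructions for all $i$ at once and omit $i$ from the notation.

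Let $C$ be the simplicial chain complex with coefficients in $\cM$, with the summand of $\sigma$ placed at $x(\sigma)$. It is a complex in $\cV(X)$. Apply the Alexander--Whitney diagonal to the fundamental cycle $[N]\in C_4(N,\cM^{\otimes2})$, and average with the graded flip. This gives a flip-invariant cycle in $(C\otimes C)_4$. Its components, viewed as maps $\Phi_j:C_{4-j}^*\to C_j$, satisfy
\[
\Phi_{4-j}=(-1)^j\Phi_j^{\mathsf T},\qquad\partial\Phi_{j+1}+(-1)^j\Phi_j\partial^{\mathsf T}=0.
\]
Setting $\Psi_j:=(-1)^{j(j-1)/2}\Phi_j$, we obtain
\begin{equation}\label{Psi}
\Psi^{\mathsf T}=\Psi,\qquad\partial\Psi+\Psi\partial^{\mathsf T}=0.
\end{equation}
Thus $\Psi$ is a chain map from $(C^*_{4-\bullet},-\partial^{\mathsf T})$ to $(C,\partial)$ in $\cV(X)$. We compute its torsion in two ways.

\begin{lemma}\label{LemTorsionShift}
The map $\Psi$ is a chain equivalence in $\cV(X)$, and $\tor(\Psi)=\pm\sh(p\otimes\gamma)$.
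\end{lemma}

\begin{proof}
The simplices of the barycentric subdivision are flags $\sigma_0<\dots<\sigma_j$. We make its $\cM$-valued chain complex into a complex in $\cV(X)$ in two ways: $C^-$ places a flag at $x(\sigma_0)$, and $C^+$ places it at $x(\sigma_j)$. Consider the chain maps
\[
\mathrm{sd}:C\longrightarrow C^+,\qquad\delta:C^*_{4-\bullet}\longrightarrow C^-,\qquad\epsilon:C^-\longrightarrow C^+.
\]
Here $\mathrm{sd}$ is subdivision and $\epsilon$ is the identity on generators. The map $\delta$ sends a dual generator $\sigma^*$ to the suitably signed fundamental chain of the dual cell of $\sigma$. We normalize it so that, for a $4$-simplex $\rho$, the $0$-chains $\delta(\rho^*)$ and $\Psi(\rho^*)$ have the same augmentation in $\cM_\rho$.

Filter $C$ by $\dim\sigma$ and $C^+$ by $\dim\sigma_j$. The associated graded of $\mathrm{sd}$ is the sum over all $\sigma$ of the inclusion of the fundamental class into the relative chains of the subdivided pair $(\sigma,\partial\sigma)$. Each summand is an equivalence concentrated at $x(\sigma)$. So $\mathrm{sd}$ is an equivalence with zero torsion. The same holds for $\delta$, using the filtrations by $4-\dim\sigma$ and $4-\dim\sigma_0$ and the dual cells in place of the simplices.

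Both $\mathrm{sd}\circ\Psi$ and $\epsilon\circ\delta$ send $\sigma^*$ into the closed star of $\sigma$. Closed stars are contractible, and they shrink when $\sigma$ is replaced by a coface. By the acyclic carrier theorem and our normalization, the two maps are homotopic through a homotopy carried by closed stars. This homotopy is a morphism of $\cV(X)$. Hence $\Psi$ is an equivalence and $\tor(\Psi)=\tor(\epsilon)$.

The isomorphism $\epsilon$ moves one $p$-dimensional qudit from $x(\sigma_0)$ to $x(\sigma_j)$ for each flag. The sum of $(-1)^j$ over all flags from $\sigma$ to $\rho$ is the M\"obius function $(-1)^{\dim\rho-\dim\sigma}$ of the face poset. Thus $\tor(\epsilon)=\pm\sh(p\otimes x_*z)$, where $x_*$ replaces $\hat\sigma$ by $x(\sigma)$ and
\[
z:=\sum_{\sigma<\rho}(-1)^{\dim\rho-\dim\sigma}\,[\hat\sigma,\hat\rho].
\]
This is an integral cycle: at a vertex $\hat\rho$, the coefficients of the incoming edges and those of the outgoing edges both sum to $(-1)^{\dim\rho}-1$.

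Modulo two, $z$ is the sum of all edges of the barycentric subdivision. By the theorem of Whitney and Halperin--Toledo \cite{HT}, the sum of all $j$-simplices in the barycentric subdivision of a smoothly triangulated closed $n$-manifold is Poincar\'e dual to $w_{n-j}$. So $z$ is dual to $w_3(N)$. By \eqref{Number}, $f_*[z]$ is the generator of $H_1(\RP^4,\Z)$ for every $i$. Under the isomorphism of Lemma~\ref{LemRips}, this says that $[x_*z]=\gamma$.
\end{proof}

\begin{lemma}\label{LemTorsionZero}
We have $\tor(\Psi)=0$.
\end{lemma}

\begin{proof}
The cone of $\Psi$ is given by
\[
D_n=C_n\oplus C^*_{5-n},\qquad d=\begin{pmatrix}\partial&\Psi\\0&\partial^{\mathsf T}\end{pmatrix}.
\]
The symmetric form $b((c,\xi),(c',\xi'))=\xi'(c)+\xi(c')$ pairs $D_n$ with $D_{5-n}$. It therefore gives a local isomorphism $D_{\mathrm{even}}\cong D_{\mathrm{odd}}^*$. Moreover,
\[
b\bigl(d(c,\xi),(c',\xi')\bigr)=\xi'(\partial c)+\xi'(\Psi\xi)+\xi(\partial c'),
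\]
so $d$ is self-adjoint by \eqref{Psi}.

By Lemma~\ref{LemTorsionShift}, $D$ has a contraction $h$ in $\cV(X)$. Its adjoint is again a contraction, and so is the average of the two. We may therefore assume that $h$ is self-adjoint. Then $d+h:D_{\mathrm{odd}}\to D_{\mathrm{even}}\cong D_{\mathrm{odd}}^*$ is a symmetric isomorphism, and Lemma~\ref{LemSymmetric} gives $t(d+h)=0$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmRP4}]
Combine Lemmas~\ref{LemTorsionShift} and~\ref{LemTorsionZero} with the injectivity of the map $\QCA(X)\to\QCA^{\mathrm{rel}}(X)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~B]
It remains to show that $p$ lies in the image of $\iota$. Suppose it does not. Then some homomorphism $\bar\nu:\Qp/\Qp^2\to\Z/2$ satisfies $\bar\nu\circ\iota=0$ and $\bar\nu(p)=1$. Since $\Qp$ is free abelian, $\bar\nu$ lifts to $\nu:\Qp\to\Z$. By \eqref{DefIota},
\[
\nu\circ\kappa=\beta\circ\Sq^2\circ\bar\nu\circ\iota=0.
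\]
The space $X$ has asymptotic dimension $\le4$. So by Thm.~\ref{ThmRP4} and \S\ref{SecLow}, the class $p\otimes\gamma$ lies in the image of the map induced by $\kappa$. Hence $\nu(p)\gamma=0$. This is a contradiction, as $\nu(p)$ is odd and $\gamma$ has order two.
\end{proof}

\begin{remark}
Yang's invariant \cite{Yang2} is defined by truncating the swap of two copies of an invertible subalgebra. It also takes values in $\Qp/\Qp^2$, and it attains every odd prime. We expect that it agrees with $\iota$, but we have not proved this. Our argument also leaves open whether the shift around $\RP^4$ is a circuit for $p=2$ or for $p\equiv3\bmod4$.
\end{remark}

\end{document}
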